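# Global well-posedness of the Schrödinger–KdV system from mass conservation alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pecher's theorem that the Schrödinger–KdV system on the line is globally well-posed below the energy space. The proof uses neither the energy, nor the momentum, nor the I-method, and it includes the local theory. It gives global well-posedness in $H^s\times H^s$ for every $s>0$ and all real coupling constants. The best previous result required $s>1/2$ and a sign condition.

## 1. Introduction

Let $\alpha,\beta,\gamma\in\mathbb R$. We consider

$$
\begin{aligned}
iu_t+u_{xx}&=\alpha vu+\beta|u|^2u,\\
v_t+vv_x+v_{xxx}&=\gamma(|u|^2)_x,
\end{aligned}
\qquad (u,v)|_{t=0}=(u_0,v_0),\tag{1}
$$

where $x\in\mathbb R$, $u$ is complex and $v$ is real. The Bourgain spaces $X^{s,b}$ and $Y^{s,b}$ have the norm $\|\langle\xi\rangle^s\langle\tau-\phi(\xi)\rangle^b\hat f(\xi,\tau)\|_{L^2}$, where

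$$
\phi(\xi)=-\xi^2\ \text{ for }X,\qquad \phi(\xi)=\xi^3\ \text{ for }Y.
$$

Their restrictions to a time interval carry the quotient norm. A solution of (1) means a solution of the corresponding integral equations.

### Previous results

For $\alpha\gamma>0$, conservation of mass, momentum and energy gives global solutions in $H^1\times H^1$ [CL, P]. The main theorem of Pecher [P] goes below this space. If $\alpha\gamma>0$, and either $3/5<s<1$, $\beta=0$ or $2/3<s<1$, $\beta\ne0$, then for data in $H^s\times H^s$ and every $T>0$ there is a unique solution in $X^{s,b}[0,T]\times Y^{s,b}[0,T]$, for some $b>1/2$. His proof uses the I-method of Colliander, Keel, Staffilani, Takaoka and Tao. After a local theory, it estimates twelve multilinear terms in the increment of a modified energy and four in that of a modified momentum, most of them in several frequency cases.

Wu [W] reached $s>1/2$, again for $\alpha\gamma>0$. He keeps Pecher's almost conservation estimates and adds a refined local theory with a longer lifespan. Correia, Linares and Silva [CLS] extended Wu's result, by persistence of regularity, to a range of unequal Sobolev exponents above $1/2$. Local well-posedness is known in a much larger range [CL, W, CLS, BCZ].

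Shin [S] used mass conservation to obtain global $L^2\times L^2$ solutions when a fifth-order dispersive term is added to the second equation. He notes that his argument does not directly apply to (1), and leaves that case open.

### The result

**Theorem.** *Let $\alpha,\beta,\gamma\in\mathbb R$ and $s>0$. Put $\varepsilon=\frac14\min(s,\frac12)$ and $b=\frac12+\varepsilon$. For every $(u_0,v_0)\in H^s\times H^s$ with $v_0$ real, and every $T>0$, problem (1) has a solution*

$$
(u,v)\in X^{s,b}[0,T]\times Y^{s,b}[0,T]\subset C([0,T];H^s\times H^s).
$$

*There is no other solution in $X^{s,b'}[0,T]\times Y^{s,b'}[0,T]$ for any $b'>1/2$. The solution map into $C([0,T];H^s\times H^s)$ is Lipschitz on bounded sets of data.*

This contains the global theorems of Pecher and Wu. The main contribution is the proof, in which a single one-dimensional integral, (8) below, controls both nonlinearities that contain a derivative. There are no modified energies, no commutator estimates and no dyadic decomposition in the spatial frequency. To my knowledge, the range $0<s\le1/2$ and the large-data result for $\alpha\gamma<0$ are also new. The endpoint $s=0$ is not treated.

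### The idea

The mass $\|u\|_{L^2}$ is conserved. If $\|v\|_{L^2}^2\le n$, the scaling of KdV suggests a time step $\delta=c/n$. During this step the identity

$$
\frac{d}{dt}\|v\|_{L^2}^2=-2\gamma\int|u|^2v_x\,dx
$$

changes $\|v\|_{L^2}^2$ by $O(\delta^{1/2}n^{1/2})$, which is at most $1$ for small $c$. So $n$ becomes $n+1$, and the solution is global because $\sum 1/n=\infty$.

There is one obstacle. Our estimate for $(|u|^2)_x$, needed to construct the solution, loses the logarithm of the $H^s$ norm. But that norm grows by at most a fixed factor per step, so the loss is $O(n)$. The coupling then contributes $O(\delta^{1/2}n)=O(c^{1/2}n^{1/2})$ to $v$, which is within the size allowed for $v$.

Iterating with a conserved mass and a slowly growing second component is the idea of Colliander, Holmer and Tzirakis [CHT], also used in [S]. The treatment of the logarithm is in the spirit of Brezis and Gallouët [BG]. Our norms are the standard $\ell^1$ variants of Bourgain's norms, adapted to the time scale $\delta$. Lemma 2 is a version, uniform in $\delta$, of bilinear estimates in [KPV, CL, W]. We prove it by the Cauchy–Schwarz method of [KPV].

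### What is quoted

Write $U(t)=e^{it\phi(-i\partial_x)}$ and

$$
\mathcal D(f,F)(t)=U(t)f+\int_0^tU(t-t')F(t')\,dt'.
$$

We quote two facts, both about linear equations. The first is the Strichartz estimate [C, Theorem 2.3.3]

$$
\|e^{it\partial_x^2}f\|_{L^4_tL^\infty_x}\lesssim\|f\|_{L^2}.\tag{2}
$$

The second is used only for uniqueness and continuous dependence. If $1/2<b'<b\le1$ and $J\ni0$ is an interval of length $|J|\le1$, then

$$
\|\mathcal D(f,F)\|_{X^{s,b'}(J)}\lesssim\|f\|_{H^s}+|J|^{b-b'}\|F\|_{X^{s,b-1}(J)},\tag{3}
$$

and likewise for $Y$ [GTV, Lemma 2.1].

## 2. Norms at time scale $\delta$

Fix $0<\delta\le1/2$. The letters $L,L_1,L_2$ range over $\{2^k/\delta:k=0,1,2,\dots\}$. Let $Q_L$ be the space-time Fourier projection onto

$$
L/2<|\tau-\phi(\xi)|\le L,
$$

or onto $|\tau-\phi(\xi)|\le L$ when $L=1/\delta$. We write $\|\cdot\|_2$ for the $L^2$ norm in all variables present, and set

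$$
\|f\|_{Z_a}=\sum_L L^a\|Q_Lf\|_2,\qquad Z=Z_{1/2}.
$$

Here $Z$ stands for $X$ if $\phi=-\xi^2$ and for $Y$ if $\phi=\xi^3$. When necessary we write $Q_L^X,Q_L^Y$ and $\mathcal D_X,\mathcal D_Y$. Since $\xi^3$ is odd, $Q_L^Y$ commutes with complex conjugation. From the definition,

$$
\|f\|_2\le\delta^{1/2}\|f\|_Z,\qquad \|f\|_{Z_{1/3}}\le\delta^{1/6}\|f\|_Z.\tag{4}
$$

Implicit constants may depend on $s,\alpha,\beta,\gamma$. Unless stated otherwise, they do not depend on $\delta$ or on the parameter $N$ introduced in Section 3. Fix a real $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$.

**Lemma 1.**

(a) *$Z\subset C(\mathbb R;L^2)$, with $\|f\|_{L^\infty_tL^2_x}\lesssim\|f\|_Z$. Also $\|u\|_{L^4_tL^\infty_x}\lesssim\|u\|_X$.*

(b) *For every time interval $I$, $\ \|\mathbf 1_If\|_{Z_{1/3}}\lesssim\delta^{1/6}\|f\|_Z$.*

(c) *For $1/2\le a\le3/4$, $\ \|\psi(t/\delta)\mathcal D(f,F)\|_{Z_a}\lesssim\delta^{1/2-a}\|f\|_2+\|F\|_{Z_{a-1}}$.*

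*Proof.* (a) Fourier inversion in time, applied to $U(-t)f(t)$, gives $f(t)=\int e^{it\sigma}U(t)f_\sigma\,d\sigma$. By Cauchy–Schwarz on each dyadic block, $\int\|f_\sigma\|_2\,d\sigma\lesssim\|f\|_Z$. Now use Minkowski's inequality, unitarity and (2). Continuity follows by dominated convergence.

For (b) and (c) we apply $U(-t)$ to all space-time functions, and so may assume $\phi=0$.

(b) Let $\|f\|_Z=1$ and $\Delta_hf=f(\cdot+h)-f$, where the shift is in time and $h>0$. Then

$$
\|\Delta_hf\|_2\le\sum_L\min(2,Lh)\|Q_Lf\|_2\lesssim h^{1/2}.
$$

By (a),

$$
\|\Delta_h(\mathbf 1_If)\|_2\le\|\Delta_hf\|_2+(2h)^{1/2}\|f\|_{L^\infty_tL^2_x}\lesssim h^{1/2}.
$$

Taking $h=1/L$ and using Plancherel gives $\|Q_L(\mathbf 1_If)\|_2\lesssim L^{-1/2}$ for $L>1/\delta$. For $L=1/\delta$ the same bound follows from (4). Finally, $\sum_LL^{-1/6}\lesssim\delta^{1/6}$.

(c) Rescaling time reduces the claim to the same inequality with $\delta=1$. Splitting the sum that defines the norm at $L$ gives

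$$
\|g\|_{Z_a}\lesssim L^a\|g\|_2+L^{a-1}\|\partial_tg\|_2 .
$$

With $L=1$, this bounds the norms of $\psi f$ and $\psi\int_0^tQ_1F$ by constant multiples of $\|f\|_2$ and $\|Q_1F\|_2$. For $L\ge2$, write $\int_0^tQ_LF=G(t)-G(0)$, where $\hat G=(i\tau)^{-1}\widehat{Q_LF}$. Then

$$
L\|G\|_2+\|\partial_tG\|_2+L^{1/2}\|G(0)\|_2\lesssim\|Q_LF\|_2 .
$$

Since $a\ge1/2$, both $\psi G$ and $\psi G(0)$ have $Z_a$ norm $\lesssim L^{a-1}\|Q_LF\|_2$. Sum over $L$. ∎

By (4) and Lemma 1(a), $\|f\|_{L^4_tL^2_x}\lesssim\|f\|_Z$. Hölder's inequality therefore gives, for $Z=X$ or $Y$,

$$
\|uf\|_2\lesssim\|u\|_X\|f\|_Z,\qquad \|u_1\bar u_2u_3\|_2\lesssim\|u_1\|_X\|u_2\|_X\|u_3\|_X.\tag{5}
$$

## 3. Nonlinear estimates

In this section all functions may be complex-valued.

**Lemma 2.** *For every $L$,*

$$
\|Q^X_L(f\,\partial_xv)\|_2\lesssim(\delta L)^{1/3}\|f\|_X\|v\|_Y,\tag{6}
$$

$$
\|Q^Y_L\partial_x(fv)\|_2\lesssim(\delta L)^{1/3}\|f\|_Y\|v\|_Y.\tag{7}
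$$

*Proof.* We prove both at once. Put $(\phi(\xi),m)=(-\xi^2,\eta)$ for (6), and $(\phi(\xi),m)=(\xi^3,\xi)$ for (7). Up to a constant, the Fourier transform to be estimated is

$$
\iint m\,\hat f(\xi-\eta,\tau-\theta)\,\hat v(\eta,\theta)\,d\eta\,d\theta,
\qquad\text{on the set } |\tau-\phi(\xi)|\le L .
$$

By the triangle inequality we may assume $f=Q_{L_1}f$ and $v=Q_{L_2}v$. Set

$$
K=L_1+L_2,\qquad \Lambda=K+L,\qquad P(\eta)=\phi(\xi-\eta)+\eta^3-\phi(\xi).
$$

Fix $(\xi,\tau)$ and put $\sigma=\tau-\phi(\xi)$. The integrand vanishes unless $\eta$ lies in

$$
E=\{\eta:|P(\eta)-\sigma|\le K\}.
$$

For each $\eta$, the variable $\theta$ is confined to a set of measure at most $2\min(L_1,L_2)$. We claim that

$$
\int_Em^2\,d\eta\lesssim K^{1/3}\Lambda^{2/3}.\tag{8}
$$

Granting this, apply Cauchy–Schwarz in $(\eta,\theta)$ and integrate in $(\xi,\tau)$. The square of the left side of (6) or (7) is then at most a constant times

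$$
\min(L_1,L_2)\,K\,(\Lambda/K)^{2/3}\|f\|_2^2\|v\|_2^2\lesssim(\delta L)^{2/3}L_1L_2\|f\|_2^2\|v\|_2^2,
$$

because $\Lambda/K\le1+\delta L\le2\delta L$. This is the required bound.

To prove (8), note that $|P|\le\Lambda$ on $E$, and that

$$
\begin{aligned}
&\text{for (6):}& P&=\eta^3-\eta^2+2\xi\eta,& \eta P'&=2\eta^3-\eta^2+P;\\
&\text{for (7):}& P&=3\xi\eta(\eta-\xi),& (P')^2&=9\xi^4+12\xi P.
\end{aligned}
$$

On the part of $E$ where $|m|^3\ge8\Lambda$, we have $|m|\ge2$ and $|P|\le|m|^3/8$. In both cases the identity on the right gives $|P'|\ge m^2$. Since $P$ takes each value at most three times, this part contributes at most $\int_E|P'|\,d\eta\le6K$.

It remains to treat $|m|^3<8\Lambda$. If a polynomial $p$ has degree $d$ and leading coefficient $p_d$, every point with $|p|\le K$ is within $(K/|p_d|)^{1/d}$ of a complex root of $p$. For (6) this gives $|E|\lesssim K^{1/3}$, and a contribution $\lesssim K^{1/3}\Lambda^{2/3}$. For (7) we may assume $\xi\ne0$. Then $|E|\lesssim(K/|\xi|)^{1/2}$, and the contribution is

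$$
\lesssim|\xi|^{3/2}K^{1/2}\lesssim(\Lambda K)^{1/2}\le K^{1/3}\Lambda^{2/3}.\qquad∎
$$

Pairing (6) and (7) with a third function and summing over $L$, we obtain, for $v$ with bounded spatial frequency support,

$$
\Big|\iint u_1\bar u_2\,\partial_xv\,dx\,dt\Big|\lesssim\delta^{1/3}\|u_1\|_X\|u_2\|_{X_{1/3}}\|v\|_Y,\tag{9}
$$

$$
\Big|\iint v_1v_2\,\partial_xv\,dx\,dt\Big|\lesssim\delta^{1/3}\|v_1\|_Y\|v_2\|_Y\|v\|_{Y_{1/3}}.\tag{10}
$$

Now let $N\ge1/\delta$, and let $W$ be the spatial Fourier multiplier with symbol

$$
w(\xi)=1+|\xi/N|^s .
$$

Thus $\|Wf\|_2$ is an $H^s$ norm that is comparable to the $L^2$ norm at frequencies below $N$. We have $w(\xi_1\pm\xi_2)\lesssim w(\xi_1)w(\xi_2)$, uniformly in $N$.

**Lemma 3.** *The following estimates hold:*

$$
\begin{aligned}
\|W(uv)\|_{X_{-1/2}}&\lesssim\delta^{1/2}\|Wu\|_X\|Wv\|_Y,\\
\|W(u_1\bar u_2u_3)\|_{X_{-1/2}}&\lesssim\delta^{1/2}\|Wu_1\|_X\|Wu_2\|_X\|Wu_3\|_X,\\
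\|W\partial_x(v_1v_2)\|_{Y_{-1/2}}&\lesssim\delta^{1/2}\|Wv_1\|_Y\|Wv_2\|_Y,\\
\|W\partial_x(u_1\bar u_2)\|_{Y_{-1/2}}&\lesssim\delta^{1/2}(\log N)\|Wu_1\|_X\|Wu_2\|_X.
\end{aligned}
$$

*They remain true with the index $-1/2$ replaced by $b-1=-1/2+\varepsilon$, with constants that then depend on $\delta$ and $N$.*

*Proof.* All the norms are monotone functions of the modulus of the Fourier transform. We may therefore assume that all factors have nonnegative Fourier transforms, and estimate symbols pointwise. In particular, $W$ can be moved from a product onto its factors.

The first two estimates now follow from (5) and $\sum_LL^{-1/2}\lesssim\delta^{1/2}$. The third follows from (7) and $\sum_LL^{-1/2}(\delta L)^{1/3}\lesssim\delta^{1/2}$.

For the fourth, (9), duality and (4) give

$$
L^{-1/2}\|Q_L^Y\partial_x(u_1\bar u_2)\|_2\lesssim\delta^{1/3}\|u_1\|_X\|u_2\|_{X_{1/3}}\le\delta^{1/2}\|u_1\|_X\|u_2\|_X.\tag{11}
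$$

By conjugation, the roles of $u_1$ and $u_2$ in the middle expression may be exchanged. Normalize $\|Wu_1\|_X=\|Wu_2\|_X=1$ and put

$$
a_L=L^{-1/2}\|Q_L^YW\partial_x(u_1\bar u_2)\|_2 .
$$

By (11), $a_L\lesssim\delta^{1/2}$ for every $L$. So the terms with $L<N^3$ sum to $O(\delta^{1/2}\log N)$. We claim that

$$
a_L\lesssim L^{-1/6}+\delta^{1/2}L^{-s/3}\qquad\text{for }L\ge N^3.\tag{12}
$$

These terms sum to $O(N^{-1/2}+\delta^{1/2})=O(\delta^{1/2})$, so (12) implies the fourth estimate.

To prove (12), split $u_j=u_j'+u_j''$ with $u_j''=\sum_{L_1>L}Q^X_{L_1}u_j$. Since $\|Wu_j''\|_{X_{1/3}}\le L^{-1/6}$, the terms containing $u_1''$ or $u_2''$ contribute $O(L^{-1/6})$ by (11).

In the remaining product $u_1'\overline{u_2'}$, let $(\xi_j,\tau_j)$ be the frequency of $u_j'$. The output frequency is $(\xi,\tau)=(\xi_1-\xi_2,\tau_1-\tau_2)$, and

$$
|\xi|\,|\xi^2+\xi_1+\xi_2|=|(\tau_1+\xi_1^2)-(\tau_2+\xi_2^2)-(\tau-\xi^3)|\le3L .
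$$

By (5), the region $|\xi|^3\le6L$ contributes $O(L^{-1/2}L^{1/3})=O(L^{-1/6})$. In the region $|\xi|^3>6L$, the last display forces $\max_j|\xi_j|\ge\xi^2/4$. There we also have $|\xi|\ge N$, so

$$
w(\xi)\le2|\xi/N|^s\lesssim|\xi|^{-s}\max_j|\xi_j/N|^s\le L^{-s/3}w(\xi_1)w(\xi_2).
$$

By (11), this region contributes $O(\delta^{1/2}L^{-s/3})$. This proves (12).

Since $\varepsilon<\min(1/6,s/3)$, all four sums over $L$ still converge with an extra factor $L^\varepsilon$. This gives the last assertion. ∎

## 4. One time step

Fix $M>0$. For a constant $A\ge2$ and an integer $n\ge1$, let $\mathcal B_n$ be the set of $(f,g)\in H^s\times H^s$, with $g$ real, such that

$$
\|f\|_2\le M,\qquad \|g\|_2^2\le n,\qquad \|f\|_{\dot H^s}+n^{-1/2}\|g\|_{\dot H^s}\le A^{sn}.
$$

**Proposition 4.** *There are $A\ge2$, $c\in(0,\frac12]$ and $n_0\ge1$, depending only on $M,s,\alpha,\beta,\gamma$, with the following property. If $n\ge n_0$ and $(u_0,v_0)\in\mathcal B_n$, then (1) has a solution on $[-c/n,c/n]$, and*

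$$
(u(t),v(t))\in\mathcal B_{n+1}\qquad\text{for }|t|\le c/n .
$$

*This solution is the restriction of an element of $X^{s,b}\times Y^{s,b}$ whose norm is bounded uniformly over the data in $\mathcal B_n$.*

*Proof.* Take $\delta=c/n$ and $N=A^n$. Let $C_0$ be a constant valid in parts (a) and (c) of Lemma 1. Put $R=2C_0(M+2)$, and choose $A\ge2$ with $A^s\ge C_0R$. We shall choose $c$ small, independently of $n$. We then choose $n_0$ so that $A^n\ge n/c$ for all $n\ge n_0$, which is the condition $N\ge1/\delta$.

**Existence.** On pairs $(u,v)$ with $v$ real, use the complete norm

$$
\|(u,v)\|_*=\|Wu\|_X+n^{-1/2}\|Wv\|_Y,
$$

and define

$$
\Gamma(u,v)=\psi(t/\delta)\Big(\mathcal D_X\big(u_0,\,-i\alpha uv-i\beta|u|^2u\big),\ \mathcal D_Y\big(v_0,\,\partial_x(\gamma|u|^2-\tfrac12v^2)\big)\Big).
$$

The data satisfy $\|Wu_0\|_2+n^{-1/2}\|Wv_0\|_2\le M+2$. By Lemma 1(c), the free part of $\Gamma$ has norm at most $R/2$.

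Let $\|(u,v)\|_*\le R$. By Lemmas 1(c) and 3, the four nonlinear terms contribute to $\|\Gamma(u,v)\|_*$ at most a constant times

$$
\delta^{1/2}n^{1/2}R^2,\qquad \delta^{1/2}R^3,\qquad n^{-1/2}\delta^{1/2}\,nR^2,\qquad n^{-1/2}\delta^{1/2}(n\log A)R^2,
$$

in the order of Lemma 3. Since $\delta n=c$, their sum is $O\big(c^{1/2}(R^2+R^3)\log A\big)$. By multilinearity, the Lipschitz constant of $\Gamma$ on this ball is $O\big(c^{1/2}(R+R^2)\log A\big)$. So for small $c$, independent of $n$, $\Gamma$ is a contraction of the ball.

Its fixed point $(u,v)$ solves (1) on $[-\delta,\delta]$. The last assertion of Lemma 3 and Lemma 1(c) with $a=b$ bound $(Wu,Wv)$ in $X_b\times Y_b$. Hence they bound $(u,v)$ in $X^{s,b}\times Y^{s,b}$.

We now check the three conditions defining $\mathcal B_{n+1}$, for $|t|\le\delta$.

**Mass.** By (5), $F=\alpha uv+\beta|u|^2u$ lies in $L^2_{t,x}$. Thus $U(-t)u(t)$ is absolutely continuous with values in $L^2$, and

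$$
\frac d{dt}\|u(t)\|_2^2=2\operatorname{Im}\int F\bar u\,dx=0 .
$$

**The $L^2$ norm of $v$.** Let $v^\lambda$ be the projection of $v$ to the frequencies $|\xi|\le\lambda$. It is real, and it is $C^1$ on $[-\delta,\delta]$ with values in every $H^k$. The equation and the identity $\int(v^\lambda)^2\partial_xv^\lambda\,dx=0$ give

$$
\frac d{dt}\|v^\lambda(t)\|_2^2=-2\gamma\int|u|^2\,\partial_xv^\lambda\,dx+\int(v-v^\lambda)(v+v^\lambda)\,\partial_xv^\lambda\,dx .
$$

Integrate over the interval $I$ between $0$ and $t$. Apply (9) with $u_2=\mathbf 1_Iu$ to the first term, and (10) with third factor $\mathbf 1_Iv^\lambda$ to the second. By Lemma 1(b),

$$
\big|\|v^\lambda(t)\|_2^2-\|v^\lambda(0)\|_2^2\big|\lesssim\delta^{1/2}\|u\|_X^2\|v\|_Y+\delta^{1/2}\|v-v^\lambda\|_Y\|v\|_Y^2 .
$$

As $\lambda\to\infty$, the last term tends to zero by dominated convergence. The first term on the right is at most $\delta^{1/2}n^{1/2}R^3=c^{1/2}R^3$. For small $c$, again independent of $n$, we get $\|v(t)\|_2^2\le n+1$.

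**The $\dot H^s$ norms.** Since $|\xi|^s\le N^sw(\xi)$, Lemma 1(a) gives

$$
\|u(t)\|_{\dot H^s}+(n+1)^{-1/2}\|v(t)\|_{\dot H^s}\le C_0N^s\|(u,v)\|_*\le C_0RA^{sn}\le A^{s(n+1)}.\qquad∎
$$

## 5. Proof of the Theorem

**Uniqueness and dependence on the data.** Consider two solutions on a compact interval $I$, with norms at most $\rho$ in $X^{s,b'}(I)\times Y^{s,b'}(I)$. We may assume $1/2<b'<b$. For the fixed parameters $\delta=1/2$ and $N=2$, Cauchy–Schwarz in $L$ and the inclusion $\ell^1\subset\ell^2$ give

$$
\|Wf\|_X\lesssim_{b'}\|f\|_{X^{s,b'}},\qquad \|F\|_{X^{s,b-1}}\lesssim\|WF\|_{X_{b-1}},
$$

and likewise for $Y$.

Let $d$ be the difference of the two solutions. Let $t_*\in J\subset I$, where $J$ is an interval with $|J|\le1$, and write $\|d\|_J$ for the norm in $X^{s,b'}(J)\times Y^{s,b'}(J)$. Estimate (3) and the last assertion of Lemma 3, applied to extensions from $J$, give

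$$
\|d\|_J\lesssim_{b'}\|d(t_*)\|_{H^s\times H^s}+|J|^{b-b'}(\rho+\rho^2)\|d\|_J .
$$

The last term is absorbed when $|J|$ is small in terms of $\rho$ and $b'$. Covering $I$ by finitely many such intervals, we obtain for any $t_*\in I$

$$
\sup_{t\in I}\|d(t)\|_{H^s\times H^s}\le C(\rho,b',|I|)\,\|d(t_*)\|_{H^s\times H^s}.\tag{13}
$$

In particular, solutions are unique, both forward and backward in time.

**Global existence.** Fix a bounded set of data in $H^s\times H^s$, and choose $M$ with $\|u_0\|_2\le M$ on this set. Take $A,c,n_0$ from Proposition 4. The set is contained in $\mathcal B_{n_1}$ for some $n_1\ge n_0$. Put

$$
t_{n_1}=0,\qquad t_{n+1}=t_n+c/n\quad(n\ge n_1).
$$

Applying Proposition 4 repeatedly gives solutions on the intervals $I_n=[t_n-c/n,\,t_n+c/n]$. The data at time $t_{n+1}$ are the values of the preceding solution, and they lie in $\mathcal B_{n+1}$. By (13), consecutive solutions agree on the overlap of their intervals.

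Since $t_n\ge c\log(n/n_1)\to\infty$, the interiors of finitely many $I_n$ cover $[0,T]$. Multiplication by a $C_c^\infty$ function of $t$ is bounded on $X^{s,b}$ and $Y^{s,b}$. A partition of unity therefore shows that the resulting solution lies in $X^{s,b}[0,T]\times Y^{s,b}[0,T]$, with norm bounded uniformly over the given set of data. Lipschitz dependence follows from (13). ∎

**Remark.** For $t\in[t_n,t_{n+1}]$ we have $n\le n_1e^{t/c}$. Thus the proof also shows that $\|v(t)\|_{L^2}$ grows at most exponentially, and the $H^s$ norms at most doubly exponentially.
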